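\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=150mm,top=30mm,bottom=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{known}{Theorem}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{existcor}{Corollary~\ref{cor:exist}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Conventions}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{{\R X_\varepsilon}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\D}{\nabla}

\title{\bf Splits and the Number of Connected Components\\ of T-Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chenal characterised the primitive T-hypersurfaces whose number of connected components reaches the Renaudineau--Shaw bound. His criterion has two combinatorial conditions and a topological one: the first homology of the hypersurface must surject onto that of the ambient toric variety. We prove that the topological condition follows from the other two in every dimension $n\geq4$, and for threefolds in products of projective spaces. It does not follow for surfaces. The resulting criterion is local: around each interior vertex, the twists must form a \emph{split}. We also describe all solutions of the combinatorial conditions, and deduce in every dimension $n\geq 2$ that a triangulation carries such a hypersurface if and only if it is simply integrable.
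\end{abstract}

\section{Introduction}

A real algebraic curve of genus $g$ has at most $g+1$ connected components. For the curves produced by Viro's primitive patchworking, Haas \cite{Ha} determined when this bound is reached. The signs must be obtained from Harnack's by twisting along certain paths across the Newton polygon, called splits; see also \cite{BBR} and \cite[\S7]{RS}. This article deals with the same question in higher dimensions.

Let $P$ be a smooth lattice polytope of dimension $n+1$ and $\R Y$ be the real locus of its toric variety. A primitive triangulation $K$ of $P$ and a sign distribution $\varepsilon$ define a \emph{T-hypersurface} $\X\subset\R Y$, which is isotopic to a real algebraic hypersurface when $K$ is convex. Renaudineau and Shaw \cite{RS} bounded its Betti numbers by means of a spectral sequence, and the convexity assumption was removed in \cite{BLR}. In degree zero the bound is
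\begin{equation}\label{eq:RS}
b_0(\X)\leq 1+h^{n,0},
\end{equation}
where $h^{n,0}$ is the number of interior lattice points of $P$. In case of equality, $\X$ is said to have a \emph{maximal number of connected components}. Chenal proved the following criterion.

\begin{known}[{\cite[Theorem 5.8]{C1}}]
For $n\geq2$, equality holds in \eqref{eq:RS} exactly when
\begin{enumerate}
\item[\rm(1)] $K$ is $\rho$-uniform;
\item[\rm(2)] $H_1(\X;\F_2)\to H_1(\R Y;\F_2)$ is onto;
\item[\rm(3)] $\D^2\varepsilon|_{X_1}=\rho|_{X_1}$ and $\D^2\varepsilon|_{X_0}\cup\rho=\rho^2$.
\end{enumerate}
\end{known}

Conditions (1) and (3) are combinatorial. They are written in the language of tropical waves, and Proposition~\ref{prop:translate} restates them in elementary terms. Condition (2) concerns the global topology of $\X$, which is the unknown of the problem. For $n\geq3$, it is an instance of the degeneration conjecture \cite[Conjecture 1.10]{RS}; see \cite{C2}. It has been established for projective hypersurfaces of odd degree, for the Viro and Itenberg--Viro triangulations \cite{C1,C2}, and by Matessi and Renaudineau for central triangulations of reflexive polytopes \cite{MR}.

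We show, independently of that conjecture, that condition (2) can be deleted. Let $v$ be an interior vertex of $K$ and $\chi_v$ be its characteristic function. The \emph{twist set} $\Sigma_v$ consists of the $(n-1)$-simplices $\tau$ of the link of $v$ such that $\varepsilon+\chi_v$ is not affine across $v*\tau$. We call it a \emph{split} if it lies in $\partial P$ and is balanced modulo $2$; see Definition~\ref{dfn:split}.

\begin{mainthm}
Assume that $n\geq4$, or that $n=3$ and any two disjoint facets of $P$ have the same normal vector modulo $2$. For every primitive triangulation $K$, convex or not, and every $\varepsilon$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\X$ has a maximal number of connected components;
\item[\rm(b)] conditions {\rm(1)} and {\rm(3)} hold;
\item[\rm(c)] $\Sigma_v$ is a split for every interior vertex $v$.
\end{enumerate}
\end{mainthm}

The assumption made for $n=3$ holds for every product of projective spaces, in particular for $\mathbb P^4$. Under the assumptions of the theorem, the sign distributions satisfying (a) are the solutions of a system of local linear equations, as for curves. The theorem is false for surfaces in $(\mathbb P^1)^3$; see Example~\ref{ex:cube}.

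We also solve the equations. In \cite{C1}, $K$ is called \emph{simply integrable} if some sign distribution has only empty twist sets, and such a distribution is shown to give equality in \eqref{eq:RS}. Theorem~\ref{thm:solve} states that every solution of conditions (1) and (3) is obtained from one of these by twisting along splits, which can be chosen independently at each vertex. Hence that sufficient condition is also necessary.

\begin{existcor}
For every $n\geq2$, $K$ carries a T-hypersurface with a maximal number of connected components if and only if it is simply integrable.
\end{existcor}

To prove Theorem~\ref{thm:main}, we attach to each split $\Sigma_v$ an $n$-cycle disjoint from $\X$, with class $\beta_v\in H_n(\R Y;\F_2)$. The use of cycles in the complement follows Itenberg and Viro \cite{IV}. In every dimension $n\geq 2$, condition (2) can be replaced by the vanishing of these explicit classes (Theorem~\ref{thm:classes}). A split cuts $\partial P$ into zones, and $\beta_v$ is encoded by one Boolean function of $n+1$ variables per zone. After discarding some zones, we show that these functions lie within Hamming distance $4$ of a coset of the first-order Reed--Muller code. This code has minimum distance $2^n$, which accounts for the threshold $n\geq4$.

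One case is not settled here. For the remaining polytopes with $n=3$, Theorem~\ref{thm:classes} is a complete criterion, but we do not know whether the classes $\beta_v$ vanish automatically.

\section{Preliminaries}

\begin{conv}
Let $M$ be a lattice of rank $n+1$, with $n\geq2$. We write $N_2=\mathrm{Hom}(M,\F_2)$, and $\Aff=N_2\oplus\F_2$ for the space of affine functions $M\to\F_2$. The linear part of an affine function is its \emph{slope}. Chains and homology have coefficients in $\F_2$, and a set of $k$-simplices is identified with a $k$-chain.

For a facet $F$ of $P\subset M\otimes\R$, let $h_F\in\Aff$ be the lattice distance to $F$ modulo $2$ and $\nu_F$ be its slope. The vertices of $P$ are called \emph{corners}. By smoothness, the $\nu_F$ of the facets through a corner form a basis of $N_2$.

A simplex of $K$ is \emph{interior} if it is not contained in $\partial P$, and a \emph{wall} is an interior $n$-simplex. A \emph{sign distribution} is a map $P\cap M\to\F_2$, and $\chi_\tau$ is the characteristic function of the vertices of $\tau$. By primitivity, every function on the vertices of a simplex $\tau$ extends to an affine function. The affine functions vanishing on $\tau$ form a space $\tau^\perp$ of dimension $n+1-\dim\tau$.
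\end{conv}

\subsection{T-Hypersurfaces and Their Complements}

The manifold $\R Y$ is glued from copies $u\cdot P$, $u\in N_2$, by identifying $u\cdot x$ with $(u+\nu_F)\cdot x$ for $x\in F$. The vertex $w$ of the copy $u\cdot P$ has sign $\varepsilon(w)+u(w)$, and $\X$ is the union of the cells dual to the edges whose ends have different signs. Put
\[
A_\tau=\{u\in N_2 : \varepsilon+u\text{ is constant on }\tau\}.
\]
This set has $2^{n+1-\dim\tau}$ elements, and it is stable under translation by $\nu_F$ if $\tau\subset F$. The simplices $u\cdot\tau$ with $u\in A_\tau$ are those which miss $\X$. They form a subcomplex $W$.

In the barycentric subdivision, $\X$ and $W$ are full subcomplexes on complementary sets of vertices. This gives the standard deformation retraction of $\R Y\setminus\X$ onto $W$. Lefschetz duality and the exact sequence of the pair $(\R Y,\X)$ then yield
\begin{equation}\label{eq:b0}
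b_0(\X)=1+\dim\ker\big(H_n(W)\to H_n(\R Y)\big).
\end{equation}

\subsection{Hessians}

Let $\psi$ be a sign distribution and $\pi$ be a wall, contained in the maximal simplices $\pi*p$ and $\pi*p'$. Choose $a\in\Aff$ equal to $\psi$ on $\pi$ and set
\[
\D^2\psi(\pi)=(\psi+a)(p)+(\psi+a)(p').
\]
The non-zero element $\ell_\pi$ of $\pi^\perp$ equals $1$ at $p$ and $p'$, so this number does not depend on $a$. It vanishes if and only if $\psi$ is affine on the union of the two simplices. It is therefore the value of the Hessian wave of $\psi$ on the edge dual to $\pi$ \cite[Proposition 3.23]{C1}.

\begin{dfn}
A set $S$ of $k$-simplices is \emph{balanced} at a $(k-1)$-simplex $\sigma$ if
\[
\sum_{w\,:\,\sigma*w\in S}a(w)=0\quad\text{for all }a\in\sigma^\perp .
\]
\end{dfn}

This is the condition defining Minkowski weights \cite{FS}, read modulo $2$.

\begin{lem}\label{lem:integrate}
If a set $S$ of walls is balanced at every interior $(n-1)$-simplex, then it is the support of $\D^2g$ for some sign distribution $g$.
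\end{lem}

\begin{proof}
We assign affine functions to the maximal simplices, adding $\ell_\pi$ whenever we cross a wall $\pi\in S$. Let $\tau$ be an interior $(n-1)$-simplex. The symplectic form of the plane $\tau^\perp$ identifies $\ell_{\tau*w}$ with evaluation at $w$. So balancing says that the total change around $\tau$ is zero. As the interior of $P$ is simply connected, the assignment is consistent. Any two maximal simplices containing a vertex $w$ are connected through walls containing $w$, so their functions have the same value at $w$. This value is $g(w)$.
\end{proof}

\subsection{The Ring of an Interior Vertex}

Take a variable $x_w$ for each vertex $w$ of $K$. Write $x_\tau=\prod_{w\in\tau}x_w$, and identify a sign distribution $\psi$ with $\sum_w\psi(w)x_w$. For an interior vertex $v$, let $R_v$ be the quotient of $\F_2[x_w]$ by $\Aff$ and by the monomials whose support is not a simplex of the closed star of $v$.

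The constant function eliminates $x_v$, and leaves the usual presentation of the mod $2$ cohomology of the smooth complete toric variety whose fan is given by the star of $v$ \cite[\S10]{Da}. So $R_v$ is spanned by the $x_\tau$ with $\tau$ in the link of $v$. Its part of degree $n+1$ has a linear form $\int_v$ which equals $1$ on $x_\pi$ for every $n$-simplex $\pi$ of the link.

\begin{lem}\label{lem:ring}
We have:
\begin{enumerate}
\item[\rm(i)] $\int_v\psi\,x_\tau=\D^2\psi(v*\tau)$ for every $(n-1)$-simplex $\tau$ of the link of $v$;
\item[\rm(ii)] $\int_vx_\pi=\D^2\chi_v(\pi)$ for every wall $\pi$;
\item[\rm(iii)] $\int_v\chi_\tau x_\tau=\int_v\chi_v x_\tau$ for every $(n-1)$-simplex $\tau$ of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), add to $\psi$ an affine function equal to it on $v*\tau$. If $v\in\pi$, then (ii) is a case of (i). Otherwise both sides of (ii) equal $1$ if $v*\pi\in K$, and $0$ if not.

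Assertion (iii) is Wu's formula. The derivation $\mathrm{Sq}$ with $\mathrm{Sq}(x_w)=x_w^2$ sends $a\in\Aff$ to $a^2$ and $x_\tau$ to $\chi_\tau x_\tau$, so it acts on $R_v$. It suffices to show that $\int_v\mathrm{Sq}(y)=\int_vx_vy$ for all $y$ of degree $n$, and we may take $y=x_\tau$ with $\tau$ in the link. By (i), the difference is then $\D^2\chi_{v*\tau}(v*\tau)=1+1=0$.
\end{proof}

\section{Twists and Splits}

\begin{dfn}\label{dfn:split}
Let $v$ be an interior vertex. The \emph{twist set} $\Sigma_v$ of $\varepsilon$ consists of the $(n-1)$-simplices $\tau$ of the link of $v$ with $\D^2(\varepsilon+\chi_v)(v*\tau)=1$. A \emph{split} at $v$ is a possibly empty set of $(n-1)$-simplices of the link of $v$, all contained in $\partial P$, which is balanced at every $(n-2)$-simplex.
\end{dfn}

The walls $v*\tau$ with $\tau\in\Sigma_v$ are dual to the edges that are twisted in the direction of $v$ in the sense of \cite[Definition 5.2]{C1}. For an $(n-1)$-simplex $\tau$ of $K$, put
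\[
s_v(\tau)=\int_v(\varepsilon+\chi_v)\,x_\tau .
\]

\begin{prop}\label{prop:translate}
The set $\Sigma_v$ is a split if and only if $s_v$ vanishes on all interior $(n-1)$-simplices. In that case $\Sigma_v$ is the support of $s_v$. Conditions {\rm(1)} and {\rm(3)} hold together if and only if every $\Sigma_v$ is a split.
\end{prop}

\begin{proof}
The function $s_v$ vanishes outside the closed star of $v$. On the link it is the characteristic function of $\Sigma_v$, by Lemma~\ref{lem:ring}(i). The remaining simplices are interior and of the form $v*\sigma$. For $a\in\sigma^\perp$, we have
\[
0=\int_v a\,(\varepsilon+\chi_v)\,x_\sigma=a(v)\,s_v(v*\sigma)+\sum_{w\,:\,\sigma*w\in\Sigma_v}a(w).
\]
Some $a\in\sigma^\perp$ has $a(v)=1$, so $\Sigma_v$ is balanced at $\sigma$ if and only if $s_v(v*\sigma)=0$. This proves the first two assertions.

Put $\psi=\varepsilon+\chi_v$, and let $[f_\tau]$ denote the classes of the face cycles of \cite{C1}. The proof of \cite[Theorem 5.8]{C1} shows that conditions (1) and (3) together amount to the vanishing of the numbers $[f_v]\cdot(\D^2\psi\cap[f_\tau])$, for all interior vertices $v$ and interior $(n-1)$-simplices $\tau$. Applying \cite[Proposition 3.28]{C1} to the cocycle used in the proof of \cite[Proposition 3.24]{C1} gives
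\[
\D^2\psi\cap[f_\tau]=\sum_{w\,:\,\tau*w\in K}(\psi+a)(w)\,[f_{\tau*w}],
\]
where $a\in\Aff$ equals $\psi$ on $\tau$. Moreover, $[f_v]\cdot[f_\pi]=\D^2\chi_v(\pi)$ for every wall $\pi$ \cite[Corollary 3.25]{C1}. By Lemma~\ref{lem:ring}(ii), the number in question is $\int_v(\psi+a)x_\tau=s_v(\tau)$.
\end{proof}

Let $S$ be a split at $v$. The interior $(n-1)$-faces of the walls of $v*S$ have the form $v*\sigma$, and $v*S$ is balanced there because $S$ is balanced at $\sigma$. By Lemma~\ref{lem:integrate}, we can choose a sign distribution $g_{v,S}$ whose Hessian has support $v*S$.

\begin{thm}\label{thm:solve}
The sign distributions for which conditions {\rm(1)} and {\rm(3)} hold are exactly the sums
\[
\varepsilon_0+\sum_v g_{v,S_v},
\]
where $\varepsilon_0$ has only empty twist sets and $S_v$ is an arbitrary split at each interior vertex $v$. In particular, they exist if and only if $K$ is simply integrable.
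\end{thm}

\begin{proof}
The only interior vertex of a wall of $v*S$ is $v$. Hence adding $g_{v,S}$ to a sign distribution adds $S$ to its twist set at $v$, and leaves its other twist sets unchanged. The displayed sum therefore has twist sets $S_v$. Conversely, if the twist sets $\Sigma_v$ of $\varepsilon$ are splits, then those of $\varepsilon+\sum_vg_{v,\Sigma_v}$ are empty. We conclude with Proposition~\ref{prop:translate}.
\end{proof}

\section{The Class of a Split}

For a set $S$ of simplices and $u\in N_2$, write $S^u=\{\tau\in S:u\in A_\tau\}$. For an interior vertex $v$, consider the chain
\[
z_v=\sum_{\pi\text{ wall}}\D^2\chi_v(\pi)\sum_{u\in A_\pi}u\cdot\pi\ \in C_n(W).
\]

\begin{lem}\label{lem:cycle}
If $\Sigma_v$ is a split, then $z_v$ and all the $\Sigma_v^u$ are cycles, and $z_v$ is homologous in $\R Y$ to $\sum_u u\cdot(v*\Sigma_v^u)$.
\end{lem}

\begin{proof}
Let $c$ be the set of $n$-simplices $\pi$ of $K$ with $\int_vx_\pi=1$. We compute the coefficient of a simplex $\tau$ in $\partial c^u$. It is zero if $u\notin A_\tau$. Otherwise, let $a$ be the affine function of slope $u$ equal to $\varepsilon$ on $\tau$. Then $u\in A_{\tau*w}$ if and only if $(1+\varepsilon+a)(w)=1$, so the coefficient is
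\[
\sum_{w\notin\tau}(1+\varepsilon+a)(w)\int_vx_wx_\tau=\int_v(1+\varepsilon+a+\chi_\tau)\,x_\tau=s_v(\tau),
\]
by Lemma~\ref{lem:ring}(iii). Proposition~\ref{prop:translate} gives $\partial c^u=\Sigma_v^u$, so $\Sigma_v^u$ is a cycle.

In a sum over $u$, the copies $u$ and $u+\nu_F$ of a simplex contained in a facet $F$ cancel. With Lemma~\ref{lem:ring}(ii), this gives $z_v=\sum_uu\cdot c^u$ and $\partial z_v=\sum_uu\cdot\Sigma_v^u=0$. Finally, $c^u+v*\Sigma_v^u$ is an $n$-cycle of the ball $P$, hence a boundary.
\end{proof}

\begin{dfn}
When $\Sigma_v$ is a split, $\beta_v\in H_n(\R Y)$ denotes the class of $\sum_uu\cdot(v*\Sigma_v^u)$. It depends only on the closed star of $v$ and on the signs of its vertices.
\end{dfn}

\begin{thm}\label{thm:classes}
Let $n\geq2$. Then $\X$ has a maximal number of connected components if and only if, for every interior vertex $v$, $\Sigma_v$ is a split and $\beta_v=0$.
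\end{thm}

\begin{proof}
If equality holds in \eqref{eq:RS}, then conditions (1), (2) and (3) hold, so every $\Sigma_v$ is a split. The cycle $z_v$ misses $\X$. By condition (2), it has zero intersection with all of $H_1(\R Y)$, so $\beta_v=0$.

For the converse, by \eqref{eq:RS} and \eqref{eq:b0}, it suffices to show that the $z_v$ are independent in $H_n(W)$. Suppose that $\sum_v\psi(v)z_v=\partial B$, where $\psi$ vanishes on $\partial P$ and $B\in C_{n+1}(W)$. The projection $W\to K$ kills every $z_v$, since a wall has two lifts in $W$. It is injective on $C_{n+1}(W)$, since a maximal simplex has one lift. As $K$ has no non-zero $(n+1)$-cycle, $B=0$. It follows that $\D^2\psi=0$. Thus $\psi$ is affine and vanishes on $\partial P$, so $\psi=0$.
\end{proof}

An empty split has zero class, so Theorems~\ref{thm:solve} and~\ref{thm:classes} give the following.

\begin{cor}\label{cor:exist}
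For every $n\geq2$, $K$ carries a T-hypersurface with a maximal number of connected components if and only if it is simply integrable.
\end{cor}

\section{Vanishing of the Classes}

In this section $n\geq3$ and \emph{all} the twist sets of $\varepsilon$ are splits. We fix an interior vertex $v$, take it as the origin of $M$, and write $\Sigma=\Sigma_v$. Adding an affine function to $\varepsilon$ preserves the twist sets and moves $z_v$ by a symmetry of $\R Y$, so it does not affect the vanishing of $\beta_v$. We may thus assume that $\varepsilon(v)=1$.

\subsection{Zones}

Let $g$ be the sign distribution whose Hessian has support $v*\Sigma$ and which equals $\varepsilon+\chi_v$ on the closed star of $v$. On each maximal simplex, $g$ agrees with a unique affine function. All these functions vanish at $v$, because this holds in the star of $v$ and the jumps $\ell_{v*\tau}$ vanish at $v$. So they belong to $N_2$. For an $n$-simplex $\pi\subset\partial P$, let $\gamma_\pi\in N_2$ be the function attached to the maximal simplex containing $\pi$.

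For $\tau\in\Sigma$, the set $A_\tau$ is the disjoint union of the two-element sets
\[
A^i_\tau=\{u\in N_2:\varepsilon+u=i\text{ on }\tau\},\qquad i\in\F_2,
\]
and $A^1_\tau=A_{v*\tau}$. Let $\pi,\pi'\subset\partial P$ be two $n$-simplices with a common $(n-1)$-face $\tau$. Turning around $\tau$ inside $P$, we find
\begin{equation}\label{eq:gamma}
\gamma_\pi=\gamma_{\pi'}\ \text{ if }\tau\notin\Sigma,\qquad\{\gamma_\pi,\gamma_{\pi'}\}=A^0_\tau\ \text{ if }\tau\in\Sigma.
\end{equation}

\begin{dfn}
A \emph{zone} is a maximal set of $n$-simplices of $\partial P$ connected through $(n-1)$-simplices not in $\Sigma$. The function $\gamma$ is constant on a zone, and the zone is \emph{non-zero} if $\gamma\neq0$ on it. A facet $F$ is \emph{even} if $h_F(v)=0$, and \emph{odd} otherwise.
\end{dfn}

By \eqref{eq:gamma}, at least one of any two adjacent zones is non-zero. The function $\nu_F$ equals $h_F(v)$ on $F$. Hence, if $\tau\in\Sigma$ lies in $F$, then
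\begin{equation}\label{eq:parity}
\gamma_\pi+\gamma_{\pi'}=\nu_F\ \text{ if $F$ is even},\qquad A^1_\tau=A^0_\tau+\nu_F\ \text{ if $F$ is odd}.
\end{equation}

\begin{lem}\label{lem:affine}
There is a single affine function which agrees with $g$ on all even facets and all faces of codimension $2$.
\end{lem}

\begin{proof}
By \eqref{eq:gamma} and \eqref{eq:parity}, $g$ is affine on each even facet. Let $G=F\cap F'$ be a face of codimension $2$ with $F$ odd. Let $\sigma*t$ and $\sigma*t'$ be adjacent $(n-1)$-simplices of $G$, and let $\pi,\pi'$ be the $n$-simplices of $F$ containing them. Turning around $\sigma$ inside $F$ gives
\[
\gamma_\pi+\gamma_{\pi'}=\sum_w\ell_{v*\sigma*w},
\]
where $w$ runs over the vertices of $F\setminus G$ with $\sigma*w\in\Sigma$.

Consider the plane $\sigma^\perp/\langle h_F\rangle$. The evaluations at $t$ and $w$ are non-zero linear forms on it, and their kernels are spanned by $h_{F'}$ and $\ell_{v*\sigma*w}$. The latter is indeed non-zero modulo $h_F$, since $F$ is odd. Therefore $\ell_{v*\sigma*w}(t)=h_{F'}(w)$, as both sides vanish exactly when the two kernels coincide. Every simplex of $\Sigma$ containing $\sigma$ lies in $F$ or $F'$, so balancing at $\sigma$ gives $\sum_wh_{F'}(w)=0$. Thus $\gamma_{\pi'}(t)=\gamma_\pi(t)=g(t)$, and $g$ is affine on the union of $\sigma*t$ and $\sigma*t'$. It follows that $g$ is affine on each face of codimension $2$. Since $n\geq3$, it is affine on each $2$-dimensional face.

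For a corner $V$, let $a_V\in\Aff$ agree with $g$ at $V$ and at the nearest lattice point of each edge through $V$. By smoothness, $a_V=g$ on every face through $V$ on which $g$ is affine. If $VV'$ is an edge of $P$, then $a_{V'}=g$ on all the $2$-faces containing it. These contain all the edges through $V$, so $a_V=a_{V'}$. Hence all the $a_V$ are equal.
\end{proof}

We add the slope of this affine function to both $\varepsilon$ and $g$. Now $g$ is constant on the faces listed in Lemma~\ref{lem:affine}. So, for an $n$-simplex $\pi$ of a facet $F$,
\begin{equation}\label{eq:normal}
\gamma_\pi\in\{0,\nu_F\}\ \text{ if $F$ is even},\qquad
\gamma_\pi\in\langle\nu_F,\nu_{F'}\rangle\ \text{ if $\pi$ has an $(n-1)$-face in }F'\neq F.
\end{equation}
Adjacent facets have different $\nu_F$. Hence a non-zero zone cannot pass directly from an even facet into another even facet. It is therefore either contained in a single even facet, or has a simplex in an odd facet.

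\subsection{Zones Contained in an Even Facet}

The next lemma is where the twist sets of the other interior vertices are used.

\begin{lem}\label{lem:remove}
Let $Z$ be a non-zero zone contained in an even facet $F$. There is a sign distribution $\psi$, vanishing at $v$ and on $\partial P$, such that all twist sets of $\varepsilon+\psi$ are splits, its twist set at $v$ is $\Sigma\setminus\partial Z$, and its class $\beta_v$ is that of $\varepsilon$.
\end{lem}

\begin{proof}
We have $\partial Z\subset\Sigma$. So the cone over $Z$ with apex $v$ is bounded by $Z$ and by the walls of $v*\partial Z$, and is a union of maximal simplices. Let $\psi$ equal $h_F$ in this cone and $0$ elsewhere. As $h_F$ vanishes at all lattice points of the boundary of the cone, $\psi$ vanishes at $v$ and on $\partial P$, and its Hessian has support $v*\partial Z$. Thus adding $\psi$ removes $\partial Z$ from $\Sigma$ and changes no other twist set.

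Lemma~\ref{lem:cycle}, applied at every interior vertex $w$, shows that
\[
\sum_w\psi(w)z_w=\sum_{\tau\in\partial Z}\ \sum_{u\in A^1_\tau}u\cdot(v*\tau)
\]
is a cycle. Looking at the faces $u\cdot(v*\sigma)$, we see that
\begin{equation}\label{eq:flat}
\{\tau\in\partial Z:u\in A^1_\tau\}\ \text{ is a cycle for every }u\in N_2.
\end{equation}
On $\tau\in\partial Z$ we have $\varepsilon=g=\nu_F=0$. Hence $A^0_\tau=\{0,\nu_F\}$, and $u\in A^1_\tau$ if and only if $1+u\in\tau^\perp$.

Let $\sigma$ be an $(n-2)$-face of $\partial Z$ and let $a=1+u\in\sigma^\perp$. The number of vertices $w$ with $\sigma*w\in\partial Z$ is even. By \eqref{eq:flat}, so is the number of those with $a(w)=0$. Thus $\sum_wa(w)=0$. The functions with $a(v)=1$ span $\sigma^\perp$, so $\partial Z$ is a split, and so is $\Sigma\setminus\partial Z$.

Finally, \eqref{eq:flat} and $A^0_\tau=\{0,\nu_F\}$ show that each $(\partial Z)^u$ is a cycle of the $n$-ball $F$. It bounds a unique $n$-chain $B_u$ of $F$, and $B_u=B_{u+\nu_F}$ by uniqueness. Adding $\psi$ does not change $A_\tau$ for $\tau\subset\partial P$. So it changes $\beta_v$ by the class of $\sum_uu\cdot(v*(\partial Z)^u)$, which is homologous to $\sum_uu\cdot B_u=0$.
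\end{proof}

This operation makes $\Sigma$ smaller. It preserves the values of $g$ on $\partial P$, and hence \eqref{eq:normal}. By repeating it, we may assume that
\begin{equation}\label{eq:reach}
\text{every non-zero zone has a simplex in an odd facet.}
\end{equation}

\subsection{Boolean Functions}

For $u\in N_2$, let $\delta_u:N_2\to\F_2$ be the characteristic function of $\{u\}$. For a function $\phi:N_2\to\F_2$, put $\partial_F\phi(u)=\phi(u)+\phi(u+\nu_F)$.

Each cycle $\Sigma^u$ bounds a chain $\sum_\pi\Phi_\pi(u)\,\pi$ of the sphere $\partial P$. This defines functions $\Phi_\pi:N_2\to\F_2$. They depend only on the zone of $\pi$, and change by the characteristic function of $A_\tau$ across $\tau\in\Sigma$. If $\tau\subset F$, this characteristic function is killed by $\partial_F$. Therefore
\[
\kappa_F:=\partial_F\Phi_\pi
\]
is the same for all $\pi$ that have an $(n-1)$-face in $F$. We say that $C:N_2\to\F_2$ \emph{fits} a corner $V$ if $\partial_FC=\kappa_F$ for all facets $F$ through $V$.

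\begin{lem}\label{lem:code}
Let $C$ and $C'$ fit corners $V$ and $V'$.
\begin{enumerate}
\item[\rm(i)] The function $C+C'$ is affine on $N_2$, and constant if $V=V'$. In particular, it is zero or takes the value $1$ at least $2^n$ times.
\item[\rm(ii)] If $\partial_FC=\kappa_F$ for all facets $F$, then $\beta_v=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F,F'$ be facets through a corner. We have $\partial_F\kappa_F=0$. Choosing $\pi$ with an $(n-1)$-face in $F\cap F'$, we also get $\partial_F\kappa_{F'}=\partial_{F'}\kappa_F$. The $\nu_F$ at this corner form a basis, which identifies $N_2$ with the set of vertices of a cube. The relations say that the $\kappa_F$ form a $1$-cocycle of that cube. So some function fits the corner, and it is unique up to a constant.

If two functions fit the two ends of an edge, their sum is invariant under $n$ independent translations, so it is affine. Assertion (i) follows by joining $V$ to $V'$ along edges.

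In (ii), the chain $\sum_\pi(\Phi_\pi+C)(u)\,\pi$ has boundary $\Sigma^u$, as does $v*\Sigma^u$. Hence $\beta_v$ is represented by $\sum_u\sum_\pi(\Phi_\pi+C)(u)\,u\cdot\pi$. For $\pi\subset F$, the coefficient of $u\cdot\pi=(u+\nu_F)\cdot\pi$ in this chain is $(\kappa_F+\partial_FC)(u)=0$.
\end{proof}

Put $\Psi_\pi=\Phi_\pi+\delta_{\gamma_\pi}+\delta_0$. This depends only on the zone $Z$ of $\pi$, and we also write it $\Psi_Z$. By \eqref{eq:gamma}, it changes across $\tau\in\Sigma$ by the characteristic function of $A^1_\tau$, that is, at exactly two points.

\begin{lem}\label{lem:odd}
Let $F$ be an odd facet. The function
\[
C_F=\Psi_\pi+\delta_{\gamma_\pi+\nu_F}+\delta_{\nu_F}
\]
is the same for all $n$-simplices $\pi\subset F$, and it fits every corner of $F$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:gamma} and \eqref{eq:parity}. Next, $\Phi_\pi+C_F=\partial_F(\delta_{\gamma_\pi}+\delta_0)$ is killed by $\partial_F$, so $\partial_FC_F=\kappa_F$. Let $F'$ be another facet meeting $F$, and choose $\pi\subset F$ with an $(n-1)$-face in $F'$. By \eqref{eq:normal}, $\Phi_\pi+C_F$ is zero or the characteristic function of the plane $\langle\nu_F,\nu_{F'}\rangle$. It is killed by $\partial_{F'}$, so $\partial_{F'}C_F=\kappa_{F'}$.
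\end{proof}

\subsection{Number of Connected Components}

\begin{thm}\label{thm:main}
Assume that $n\geq4$, or that $n=3$ and any two disjoint facets of $P$ have the same normal vector modulo $2$. For every primitive triangulation $K$, convex or not, and every $\varepsilon$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\X$ has a maximal number of connected components;
\item[\rm(b)] conditions {\rm(1)} and {\rm(3)} hold;
\item[\rm(c)] $\Sigma_v$ is a split for every interior vertex $v$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:translate} and Theorem~\ref{thm:classes}, it remains to show that (c) implies $\beta_v=0$ for each $v$. We keep the notation of this section and assume \eqref{eq:normal} and \eqref{eq:reach}. If $\Sigma$ is empty, then $\beta_v=0$. Otherwise there are at least two zones.

Say that an odd facet $F$ is \emph{close} to a zone $Z$ if it contains a simplex of $Z$ or of a zone adjacent to $Z$. In that case, Lemma~\ref{lem:odd} gives
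\begin{equation}\label{eq:close}
\Psi_Z+C_F=\delta_{\nu_F}+(\text{a sum of at most three functions }\delta_u).
\end{equation}
Suppose that $F$ and $F'$ are both close to $Z$. Then $C_F+C_{F'}$ takes the value $1$ at most $8$ times. If $n\geq4$, Lemma~\ref{lem:code}(i) gives $C_F=C_{F'}$. The same conclusion holds if $n=3$. Indeed, if $F$ and $F'$ meet, they share a corner, so $C_F+C_{F'}$ is constant on a set of $16$ elements. If they are disjoint, the terms $\delta_{\nu_F}$ and $\delta_{\nu_{F'}}$ cancel, so the value $1$ is taken at most $6<2^3$ times.

By \eqref{eq:reach}, any two adjacent zones have a common close facet, since one of them is non-zero. Every odd facet is close to some zone, and the adjacency graph of the zones is connected. So all the $C_F$ equal a single function $C$. By \eqref{eq:close}, every $\Psi_Z$ differs from $C$ in at most four points.

By Lemma~\ref{lem:odd}, $\partial_FC=\kappa_F$ whenever $F$ is odd or meets an odd facet. Let $F$ be any other facet. A non-zero zone with a simplex in $F$ could not leave $F$, contrary to \eqref{eq:reach}. Thus $\gamma=0$ on $F$, and $F$ lies in a single zone by \eqref{eq:gamma}. The common value $\Phi_\pi=\Psi_\pi$ for $\pi\subset F$ then fits the corners of $F$, by the definition of $\kappa$. It differs from $C$ in at most $4<2^n$ points, so it equals $C$ by Lemma~\ref{lem:code}(i). Hence $\partial_FC=\kappa_F$ for all facets, and Lemma~\ref{lem:code}(ii) gives $\beta_v=0$.
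\end{proof}

\section{A Non-Example for Surfaces}

\begin{ex}\label{ex:cube}
Let $P=[-1,1]^3$, with coordinates $y_1,y_2,y_3$, and let $K$ be its barycentric subdivision. It is primitive, and its only interior vertex is $v=0$. Let $\varepsilon$ equal $1$ at $v$ and at the midpoints of the four edges of the top face $\{y_3=1\}$, and $0$ elsewhere.

In each lateral face, consider the triangle spanned by the top edge and the centre. The distribution $\varepsilon+\chi_v$ equals $y_1+y_2$ on the cone over the top face. It equals $y_2+y_3$ on the cones over the triangles in $\{y_1=\pm1\}$, and $y_1+y_3$ on the cones over those in $\{y_2=\pm1\}$. It is zero on the rest of $P$. So $\Sigma_v$ is the union of the boundaries of the four triangles. At each of its vertices, the outgoing edge vectors add up to zero modulo $2$. Hence it is a split, and conditions (1) and (3) hold.

A generic vertical segment of $P$, taken in the two copies $u=0$ and $u=y_3$, forms a loop of $\R Y$. The segment meets $v*\Sigma_v^u$ as often, modulo $2$, as a path of $\partial P$ with the same ends crosses $\Sigma_v^u$. We can choose this path to cross $\Sigma_v$ only at
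\[
\tau_1=[(1,1,1),(1,0,1)]\quad\text{and}\quad\tau_2=[(1,1,1),(1,0,0)].
\]
We have $A_{\tau_1}\cap\{0,y_3\}=\emptyset$ and $A_{\tau_2}\cap\{0,y_3\}=\{0\}$. So the loop has intersection number $1$ with $\beta_v$. By Theorem~\ref{thm:classes}, the surface $\X$ is connected, whereas the bound \eqref{eq:RS} is $2$. Condition (2) therefore cannot be deleted when $n=2$.
\end{ex}

\end{document}
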